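# The homotopy types and connectivity of χ-coloring complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoory and Linial disproved a conjecture of Björner and Lovász by finding a 5-chromatic graph whose complex of 5-colorings is connected. For every $n\ge4$ we determine all equivariant homotopy types of the complexes $\mathrm{Hom}(G,K_n)$ with $\chi(G)=n$, and we determine exactly how highly connected they can be. They can always be $(n-4)$-connected. For almost all $n$, the first being $n=15$, their connectivity is unbounded.

## 1. Introduction

A *cell* of $\mathrm{Hom}(G,K_n)$ assigns to each vertex $v$ of a finite graph $G$ a nonempty set $\eta(v)\subseteq[n]$, with disjoint sets on adjacent vertices. Geometrically, a point of the complex is a tuple of probability vectors on $[n]$, one for each vertex, with disjoint supports on adjacent vertices. The 0-cells are the proper $n$-colorings. The symmetric group $S_n$ acts by permuting colors. Put
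$$\kappa(n)=\sup\{k:\ \mathrm{Hom}(G,K_n)\text{ is $k$-connected for some $G$ with }\chi(G)=n\}.$$

Björner and Lovász conjectured that $\chi(H)\ge\chi(G)+k+1$ whenever $\mathrm{Hom}(G,H)$ is $k$-connected. This would give $\kappa(n)=-1$.

**Previous results.** Hoory and Linial [HL] proved $\kappa(5)\ge0$. Cereceda, van den Heuvel and Johnson [CHJ] proved that $\kappa(2)=\kappa(3)=-1$ and that $\kappa(n)\ge0$ for all $n\ge4$. To my knowledge this is the best known lower bound, and no simply connected example was known. The general connectivity bounds of Čukić and Kozlov [ČK] and Engström [En] give no more than nonemptiness when $\chi(G)=n$.

The known universality theorems concern different settings. Dochtermann [Do] varies the target graph. Meyer [Me], extending Schnider and Weber [SW], fixes the target but allows precolored vertices and projections.

**New results.** Let $W=\{w\in\mathbb R^n:\sum w_i=0\}$, and let $\mathbb S\cong S^{n-2}$ be its unit sphere.

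**Theorem A.** *Let $n\ge4$, and let $X$ be a nonempty finite simplicial complex with a free $S_n$-action. The following are equivalent.*

1. *$X$ is equivariantly homotopy equivalent to $\mathrm{Hom}(G,K_n)$ for some graph $G$ with $\chi(G)=n$.*
2. *There is an equivariant map $f:X\to\mathbb S$ that is equivariantly homotopic to $-f$.*

**Theorem B.** *For $n\ge4$, the value of $\kappa(n)$ is given by the first applicable line below, where $a,b\ge0$ are integers and $p$ is an odd prime:*
$$\kappa(n)=\begin{cases}n-4&\text{if }n=2^a+2^b,\\ n-3&\text{if }n=p^a,\\ 2n-6&\text{if }n=p^a+p^b,\\ \infty&\text{otherwise.}\end{cases}$$

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\kappa(n)$ | 0 | 1 | 2 | 4 | 4 | 5 | 6 | 8 | 8 | 10 | 22 | $\infty$ |

Thus "connected" in the theorem of Hoory and Linial can be improved to "simply connected", and no further. With the single target $K_{15}$, the Björner–Lovász inequality fails by an arbitrarily large amount. The integers with $\kappa(n)<\infty$ have density zero. Our graphs are very large, since the construction uses Ramsey's theorem.

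**Sources of ideas.** Section 3 uses folds [BK] and list-coloring gadgets in the spirit of Bonsma and Cereceda [BC]. Section 4 uses the shift graphs of Erdős and Hajnal [EH]. The relation between odd cycles and antipodal loops is due to Schultz [Sc]. The role of prime powers for maps to $\mathbb S$ goes back to Özaydin [Öz]. Avvakumov and Kudrya [AK] proved that every compact free $S_n$-space maps equivariantly to $\mathbb S$ unless $n$ is a prime power or twice a prime power. We need the stronger condition 2, and obtain it by adapting arguments of Oliver [Ol] and Quillen [Qu].

## 2. Preliminaries

We use two standard facts. A surjective piecewise linear map of compact polyhedra with contractible point preimages is a homotopy equivalence [Sm]. An equivariant map of free $S_n$-complexes that is a homotopy equivalence is an equivariant homotopy equivalence [tD].

If $\chi(G)=n$, the action on $\mathrm{Hom}(G,K_n)$ is free. Indeed, suppose that $g$ fixes a cell and $gc\neq c$. Every set of the cell containing $c$ also contains $gc$, so $G$ can be colored without $c$.

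Let $G'$ be obtained from $G$ by adding new vertices and edges incident with them. For a cell $\eta$ of $G$, the *extension complex* consists of the assignments to the new vertices that extend $\eta$ to a cell of $G'$. It is the fiber of the restriction map over any interior point of $\eta$.

**Deletion rule.** Suppose that, in every extension to the other new vertices, the neighbors of a new vertex $w$ leave some color unused. Then deleting $w$ does not change the homotopy type of the extension complex, because the fibers of the projection are simplices. In particular, $w$ may be deleted if it is *dominated* by another vertex $g$, meaning that every neighbor of $w$ is adjacent to $g$.

Define
$$\Lambda=\{\gamma:\mathbb R\to\mathbb S\text{ continuous}:\ \gamma(t+3)=-\gamma(t)\}.$$
Condition 2 says exactly that there is an equivariant map $X\to\Lambda$. Evaluation at $0$ gives a fibration sequence $\Omega\mathbb S\to\Lambda\to\mathbb S$. Hence $\Lambda$ is $(n-4)$-connected.

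**Proof of 1 ⇒ 2 in Theorem A.** Take an odd cycle in $G$, and let $x_i$, $i\in\mathbb Z/m$, be the probability vectors at its vertices. The maps $f_i=x_i-x_{i+1}$ take values in $W\setminus\{0\}$. The homotopy $(1-t)x_i+tx_{i+2}-x_{i+1}$ avoids $0$ and joins $f_i$ to $-f_{i+1}$. Going round the cycle and normalizing gives $f_0\simeq-f_0$ equivariantly. ∎

Sections 3–5 prove the converse. From now on $n\ge4$.

## 3. Cutting out a subcomplex

A *frame* in a graph consists of distinct vertices $l_1,\dots,l_n,r_1,\dots,r_n,z$ with at least the following edges:

- $l_ir_j$ for all $i\ne j$ with $(i,j)\ne(3,1)$;
- $zr_j$ for all $j\ge4$.

We call $l_i$ and $r_i$ the *constants of value $i$*. A cell $\eta$ is *off* at the frame if $\eta(z)\cap\eta(r_3)=\emptyset$. It is *on* if, after a permutation of the colors,
$$\eta(l_i)=\eta(r_i)=\{i\}\ \text{ for all } i,\qquad 3\in\eta(z).\tag{1}$$
It is *clean* if it is on or off. Faces of clean cells are clean.

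A collection of frames is *complete* if every $n$-coloring is on at one of them. A graph with a complete collection has no $(n-1)$-coloring.

**Proposition 1.** *Let $G_1$ be a connected graph with a complete collection of frames. Let $Y\subseteq\mathrm{Hom}(G_1,K_n)$ be an invariant subcomplex whose cells are clean at all these frames. Then there is a graph $G\supseteq G_1$ for which restriction is a homotopy equivalence $\mathrm{Hom}(G,K_n)\to Y$.*

We first build a gadget that tests containment in one cell and can be switched off.

**Lemma 2.** *Let $G_1$ be connected and contain a frame. Let $C$ be a cell with $C(l_i)=C(r_i)=\{i\}$ for all $i$, and let $s$ be an extra vertex. One can attach new vertices to $G_1\sqcup\{s\}$ so that $s$ has exactly one neighbor, this neighbor is adjacent to $l_1$, and the following hold for every cell $\eta$ of $G_1\sqcup\{s\}$.*

- *(a) If $\eta(s)\cap\eta(r_3)=\emptyset$, or if $s$ is removed, the extension complex is contractible.*
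- *(b) If $3\in\eta(s)$, $i\in\eta(l_i)\cap\eta(r_i)$ for all $i$, and $\eta$ extends, then $\eta|_{G_1}\subseteq C$.*
- *(c) If $3\in\eta(s)$, $2\notin\eta(s)$ and $\eta|_{G_1}\subseteq C$, the extension complex is a point.*

**Proof.** *Guides.* Choose a coloring $\psi\subseteq C$. For each vertex $v$ of $G_1$ other than a constant, add a twin $v'$. For constants put $v'=v$. For every edge $uv$, include the edges $u'v$, $uv'$ and $u'v'$. The vertices $v'$ span a copy $H$ of $G_1$, colored by $\psi$. We allow $H$ to grow by the following operation.

> **(E)** If $q,r\in H$ have a common neighbor $p\in H$, add to $H$ a vertex adjacent to $q$ and $r$. Give it a $\psi$-color outside $\{\psi(p),\psi(q),\psi(r)\}$. The case $q=r$ is allowed.

Put $C(v)=\{\psi(v)\}$ for $v\in H$. Then $C$ remains a cell.

*Signals.* A signal is a vertex equipped with a *guide* in $H$ and a *value* in $[n]$. Each constant is a signal and is its own guide. Add a signal $w_0$ with guide $r_3$ and value $2$, adjacent to $s$ and to all $l_i$ with $i\notin\{2,3\}$. Further signals are added as follows.

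> **(S)** Let $g\in H$ and $c\in[n]$. Suppose that for each $c'\ne c$ we have a signal of value $c'$ whose guide is adjacent to $g$ and has $\psi$-color different from $c$. Add a signal with guide $g$ and value $c$, adjacent to these $n-1$ signals and to their guides.

Say that $g$ *misses at most $a$* if it guides signals of all values other than $a$. Say that it is *good* if it guides signals of all values. We apply (S) whenever needed. It has two immediate consequences.

- **(S1)** A neighbor of a good vertex $g'$ misses at most $\psi(g')$.
- **(S2)** If $g'$ misses at most $a$, and $g$ is adjacent to $g'$ and to a constant of value $a$, then $g$ misses at most $\psi(g')$.

Using $w_0$ and the $r_i$ with $i\ne2$, we see that $l_2$ misses at most $3$. Now apply (S2) in the following order.

| $g$ | $g'$ | constant | $g$ misses at most |
|---|---|---|---|
| $r_4$ | $l_2$ | $l_3$ | 2 |
| $l_1,\ l_3$ | $r_4$ | $r_2$ | 4 |
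| $r_2,\ r_3$ | $l_1$ | $l_4$ | 1 |
| $r_2$ | $l_3$ | $l_4$ | 3 |
| $l_4$ | $r_3$ | $r_1$ | 3 |

So $r_2$ is good. By (S1) and the table, $l_1$ and $l_4$ are good, and then so is $r_3$. Call a vertex *strong* if it is good and has two good neighbors of different $\psi$-colors. Both ends of the edge $r_2l_4$ are strong.

Every neighbor $r$ of a strong vertex $p$ can be made good. By (S1), only the value $\psi(p)$ is needed. Let $q_1,q_2$ be good neighbors of $p$ of different colors. Use (E) to add $p_i$ adjacent to $q_i$ and $r$, with $\psi(p_i)\neq\psi(p)$. By (S1), $p_1$ and $p_2$ together guide signals of all values. Now (S) supplies the value $\psi(p)$ at $r$.

If $p$ also has a strong neighbor $q$, then $r$ can be made strong. Use (E) to add $p'$ adjacent to $q$ and $r$, with $\psi(p')\ne\psi(p)$, and make $p'$ good as a neighbor of $q$.

Since $G_1$ is connected, finitely many steps make all the vertices $v'$ strong. Each vertex added by (E) along the way has a good neighbor. So every vertex $v$ of $G_1\cup H$ has a good neighbor $g\in H$. For each $c\notin C(v)$, join $v$ to a signal with guide $g$ and value $c$. If that signal is a constant, the edge is already present. This completes the construction.

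*Proof of (a).* Delete the added signals in order of creation. When the turn of a signal comes, all its remaining neighbors are adjacent to its guide. The only exception is the neighbor $s$ of $w_0$, and by hypothesis $s$ uses no color of the guide $r_3$. So the deletion rule applies. Next delete the vertices added by (E) in reverse order, and finally the twins. Each is dominated when it is deleted.

*Proof of (b) and (c).* Under the hypotheses of (b), induction shows that every extension gives each added signal exactly its value. The last edges added then force the set at each $v\in G_1\cup H$ to lie in $C(v)$. This proves (b), and uniqueness in (c). For existence in (c), color $H$ by $\psi$ and each signal by its value. ∎

**Proof of Proposition 1.** Fix a frame. Let $C_1,\dots,C_m$ be the cells of $Y$ that satisfy (1) without permuting colors. Add a path $q_1,\dots,q_{6m+1}$ and the edge $zq_1$. Assign to $q_k$ a list, a default color $d_k$ and a guide as follows.

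| $k\bmod6$ | 1 | 2 | 3 | 4 | 5 | 0 |
|---|---|---|---|---|---|---|
| list | $\{3,4\}$ | $\{4,2\}$ | $\{2,1\}$ | $\{1,4,3\}$ | $\{4,2\}$ | $\{2,3\}$ |
| $d_k$ | 3 | 4 | 2 | 1 | 4 | 2 |
| guide | $r_3$ | $l_4$ | $r_2$ | $l_1$ | $r_4$ | $l_2$ |

The last vertex is an exception: its list is $\{3\}$. For each color $c$ outside the list of $q_k$, join $q_k$ to $l_c$ if $k$ is odd and to $r_c$ if $k$ is even. Since $d_k$ is not in the list of $q_{k+1}$, the vertex $q_{k+1}$ is adjacent to the guide of $q_k$.

For $1\le j\le m$, attach the gadget of Lemma 2 for $C_j$, with $s=s_j:=q_{6j-2}$. We examine the extension complex of this whole attachment over a cell $\eta$ of $G_1$.

*(i) If $\eta$ is off, it is contractible.* Delete $q_1,q_2,\dots$ in order. At each step the colors of the guide are unused by the remaining neighbors. For $q_1$ this uses that $\eta$ is off. For $s_j$ it uses that its neighbor in the gadget is adjacent to $l_1$. Then apply Lemma 2(a).

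*(ii) If $\eta$ contains a coloring that is on, and $\eta$ extends, then $\eta\in Y$.* As $Y$ is invariant, we may assume that the coloring satisfies (1). In an extension, each $q_k$ uses only colors from its list. If no $s_j$ uses $3$, then $q_k$ is forced to be $\{d_{k+1}\}$ for $k=1,\dots,6m$ in turn, and the last vertex has no color. So some $s_j$ uses $3$, and Lemma 2(b) gives $\eta\subseteq C_j$.

*(iii) If $\eta\in Y$ is on, it is contractible.* Assume (1), and project the extension complex onto the path. By Lemma 2 all nonempty fibers are contractible. The image is the list-coloring complex of the path with two changes: $q_1$ has list $\{4\}$, and $s_j$ keeps the color $3$ only if $\eta\subseteq C_j$.

Let $j$ be the least index with $\eta\subseteq C_j$. The vertices before $s_j$ have a unique assignment. The vertex $s_j$ can be deleted, since $3$ is in neither neighboring list. The later vertices can then be deleted in order, using their default colors. This proves (iii).

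Form $G$ by making such an attachment for every frame, with disjoint sets of new vertices. The extension complex over $\eta$ is the product of the individual ones. By (i) and (iii) it is contractible for $\eta\in Y$. By (ii) and completeness it is empty for $\eta\notin Y$. ∎

## 4. Constructing a complete collection of frames

A *family over $X$* on a graph assigns a cell $\eta_x$ to each point $x\in X$, so that $\eta_{gx}=g\eta_x$ and every set $\{x:c\in\eta_x(v)\}$ is open.

**Proposition 3.** *Let $X$ be a finite free $S_n$-complex with an equivariant map $F:X\to\Lambda$. Then there is a connected graph $G_0$ with a complete collection of frames, and a family over $X$ on $G_0$ whose cells are clean at all these frames.*

We describe a periodic graph $J$ whose periodic colorings are on at a frame. We then construct clean cells of $J$ by rules that are local and commute with the shift. Ramsey's theorem turns these into $G_0$.

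Write $\langle k\rangle\in\{1,2,3\}$ for the residue of $k$ modulo 3, and put $\mathrm{cl}(t;\alpha,\beta)=\max(\alpha,\min(t,\beta))$.

### 4.1 The periodic graph

For $s\in\mathbb Z$, the graph $J$ has vertices $u_s$ and $e_{j,s}$ ($4\le j\le n$), said to have *position* $s$. The $u_s$ form a path in their natural order. If $|s-s'|\in\{1,3\}$, join $e_{j,s}$ to $u_{s'}$ and to every $e_{j',s'}$ with $j'\ne j$.

Add five auxiliary vertices, where $m=\pm2$:

- $a_m$, of position 1, adjacent to $u_{m-2},u_m,u_{m+2}$ and to $e_{j,0}$ for $j\ge5$;
- $b_m$, of position 0, adjacent to $u_{m-1},u_{m+1},a_m$ and to $e_{j,1}$ for $j\ge5$;
- $z$, of position 1, adjacent to $b_2,b_{-2}$ and to $e_{j,0}$ for $j\ge4$.

Add also their translates, so that shifting positions by 3 is an automorphism $\sigma$ of $J$. Every edge joins positions of opposite parity at distance at most 5. Let $J_0$ be the set of vertices with positions $0,1,2$. Let $J'$ be the subgraph induced on $\bigcup_{|k|\le2}\sigma^kJ_0$.

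The vertex $z$ forms a frame in $J'$ with
$$(l_1,l_2,l_3)=(u_1,u_{-1},u_3),\quad (r_1,r_2,r_3)=(u_{-2},u_2,u_0),\quad l_j=e_{j,1},\quad r_j=e_{j,0}\quad(j\ge4).$$

*Every $\sigma$-periodic $n$-coloring of $J'$ is on at this frame.* After permuting colors, $u_s$ has color $\langle s\rangle$. The $e_{j,0}$ avoid $1,2,3$, and they have distinct colors because $e_{j,0}$ is adjacent to $e_{j',3}$. So we may assume that $e_{j,0}$ has color $j$. Then $e_{j,1}$, $a_m$, $b_m$ and $z$ are forced in turn to have colors $j$, $4$, $\langle m\rangle$ and $3$.

### 4.2 A sequence of vectors

Define $\gamma_0\in\Lambda$ by $\gamma_0(t)_c=\sqrt{2/3}\,\cos(\pi(t-4c)/3)$ for $c\le3$, and $\gamma_0(t)_c=0$ for $c\ge4$. Put $\varepsilon=\sqrt{2/3}\,\cos(\pi\rho/3)$, where $\rho\in(1,\frac32)$ is so close to $\frac32$ that every $w\in\mathbb S$ has a coordinate greater than $\varepsilon$. Let
$$P(w)=\{c:w_c>\varepsilon\},\qquad \bar P(w)=\{c:w_c\ge\varepsilon\}.$$
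For an integer $s$,
$$P\big((-1)^s\gamma_0(t)\big)=\{\langle k\rangle:\ k\equiv s \pmod 2,\ |k-t|<\rho\}.\tag{2}$$
The same formula holds for $\bar P$ with $\le$ in place of $<$. These sets have at most two elements.

Choose compact contractible sets $B_1,\dots,B_N\subseteq X$, each disjoint from its nontrivial translates, such that the interiors of the sets $X_i=S_nB_i$ cover $X$. Closed stars in a fine invariant triangulation will do. Choose invariant continuous functions $\theta_i:X\to[0,1]$ that vanish outside $X_i$ and satisfy $\max_i\theta_i=1$.

Since $\Lambda$ is path connected, there are equivariant homotopies $h_i:X_i\times[0,1]\to\Lambda$ with
$$h_i(x,0)=F(x),\qquad h_i(x,1)=g\gamma_0\quad\text{for }x\in gB_i.$$
Choose a positive multiple $K$ of 3 such that changing the second argument of any $h_i$ by at most $5/K$ changes its value by less than $\varepsilon/2$ in the supremum norm. Put $\ell=2K+60$, a multiple of 6.

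A *state* is a pair $(x,y)\in X\times\mathbb R^N$ such that $\max_i y_i>30$, and $x\in X_i$ whenever $y_i>-30$. For a state and a real number $s\in[-30,30]$, put
$$D(s)=\min_i|s-y_i|,\qquad i(s)=\min\{i:y_i>s\},\qquad \Gamma_s=h_{i(s)}\big(x,\min(1,D(s)/K)\big).$$
The index $i(s)$ can jump only where $D(s)=0$, and there $\Gamma_s=F(x)$. So $\Gamma_s$ is continuous in the state. Moreover,
$$\|\Gamma_s-\Gamma_{s'}\|<\varepsilon\quad\text{if }|s-s'|\le5.\tag{3}$$
Indeed, either $i(s)=i(s')$, or some $y_i$ lies between $s$ and $s'$ and both loops are within $\varepsilon/2$ of $F(x)$.

Sort the coordinates of $y$ as $y_{(1)}\le\dots\le y_{(N)}$, and put
$$\xi_k=\max_{j\le k}\big(y_{(j)}-\ell/2+(k-j)\ell\big).$$
Call the intervals $[\xi_k,\xi_k+\ell]$ *rods*. Their interiors are disjoint. They cover every point within $\ell/2=K+30$ of some $y_i$: if $j$ attains the maximum for $k$, then rods $j,\dots,k$ are contiguous and cover $[y_{(k)}-\ell/2,\,y_{(k)}+\ell/2]$.

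Let $d(s)$ be the distance from $s$ to the union of the rods. Define
$$\lambda(s)=s-\sum_k\mathrm{cl}(s-\xi_k;0,\ell),\qquad\text{and, for integers }s,\qquad v_s=(-1)^s\,\Gamma_s(\lambda(s)).$$
The function $\lambda$ is constant on each rod, and $\lambda(s)\equiv s\pmod6$ off the rods. For $I=[s-10,s+10]$ we obtain three facts.

- **(W1)** If $D(s)<K+20$, then $I$ is covered by rods, so $\lambda$ is constant on $I$.
- **(W2)** If $D(s)>K+10$, then $i(\cdot)$ is constant on $I$, and $\Gamma_t=g\gamma_0$ for $t\in I$, where $x\in gB_{i(s)}$. In this situation we rename the colors by $g$, so that (2) applies.
- **(W3)** If $I$ is not covered by rods, then (W2) applies. Since $\ell>20$, the closure of the uncovered part is a single interval $[\alpha,\beta]$, and $\lambda(t)\equiv\mathrm{cl}(t;\alpha,\beta)\pmod6$ on $I$.

### 4.3 The cells

Fix $\frac12<\delta_1<\delta_2<2-\rho$. The *outer rule* permits the colors $P(v_s)$ at a vertex of position $s$. It is always in force at $u_s$. At the other vertices it is in force when $D(s)<K+20$.

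Those other vertices also have an *inner rule*, in force when $D(s)>K+10$. With colors named as in (W2), it permits the following.

- At $e_{j,s}$: the color $j$.
- At $a_m$: the colors of $\{1,2,3\}$ outside $\bar P(v_{m-2})\cup\bar P(v_m)\cup\bar P(v_{m+2})$, and also $4$ if $d(m)>\delta_2$.
- At $b_m$: the color $\langle m\rangle$ if $d(m)>\delta_1$, and the color $4$ if $d(m)<\delta_2$.
- At $z$: the color $3$ if $d(2)>\frac12$ and $d(-2)>\frac12$. Also each $c\in\{1,2,3\}\setminus\bar P(v_0)$ such that, for both $m=\pm2$, either $c\ne\langle m\rangle$ or $d(m)<\delta_1$.

For an auxiliary vertex $v$, the rule at $\sigma^kv$ is the rule at $v$ with $3k$ subtracted from every $y_i$. Let $\eta_{x,y}(v)$ be the set of colors permitted at $v$ by the rules in force. All the conditions are open in the state, and they are equivariant.

**Lemma 4.** *Suppose that $(x,y-3k)$ is a state for $|k|\le2$. Then $\eta_{x,y}$ is a cell of $J'$ that is clean at the frame.*

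**Proof.** By translation, it suffices to treat the auxiliary vertices in $J_0$.

*The sets are nonempty.* Some rule is always in force, and only the inner rules at $a_m$ and $z$ need an argument.

Suppose that the three sets $\bar P$ in the rule for $a_m$ cover $\{1,2,3\}$. Then $\lambda$ is not constant on $[m-2,m+2]$, so (W3) applies, and the clamped values of $m-2,m,m+2$ lie in that interval. By (2), covering requires $\alpha\le m-2+\rho$ and $\beta\ge m+2-\rho$. Thus $d(m)\ge2-\rho>\delta_2$, and $4$ is permitted.

At $z$, the color $3$ is permitted if both $d(\pm2)\ge\delta_1$. If both are less than $\delta_1$, use $|\bar P(v_0)|\le2$. If $d(2)\ge\delta_1>d(-2)$, then $\mathrm{cl}(0;\alpha,\beta)\in[0,\frac32)$. Hence $\bar P(v_0)\subseteq\{2,3\}$, and $1$ is permitted. The remaining case is symmetric.

*Adjacent vertices have disjoint sets.* Consider an edge, and one rule in force at each end.

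Case 1: the edge is $u_su_{s+1}$. If $\lambda(s)=\lambda(s+1)$, use (3). Otherwise (W3) applies, and the two clamped values satisfy $s\le t<t'\le s+1$. By (2), the only possible common color is $\langle s+2\rangle=\langle s-1\rangle$. It would require $t>s+\frac12>t'$, which is impossible.

Case 2: an end that is not a path vertex uses the outer rule. Let $s$ be its position, so that (W1) applies at $s$. If the other end uses the outer rule, use (3). If it uses an inner rule, then $P(v_s)\subseteq\{1,2,3\}$ by (W2). This settles the vertices $e_{j,s'}$. If the other end is auxiliary, then $d(\pm2)=0$, so the inner rule at $b_m$ permits only $4$. If it is $a_m$ or $z$, then $s$ is even and $v_s=v_0=v_{\pm2}$, so its inner rule excludes $P(v_s)$.

Case 3: all remaining edges, where every end that is not a path vertex uses its inner rule. By (W2) the colors are named in the same way at both ends, and path vertices use only $1,2,3$. The rules directly exclude every conflict, except possibly one between the color $\langle m\rangle$ at $b_m$ and the vertices $u_{m\pm1}$ or $a_m$. That color requires $d(m)>\frac12$. Then (2) and (W3) give $P(v_{m\pm1})=\{\langle m\pm1\rangle\}$ and $\langle m\rangle\in\bar P(v_m)$. So there is no conflict.

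*The cell is clean.* The sets at $z$ and $r_3=u_0$ can meet only if both $d(\pm2)>\frac12$. Then (W3) applies with $\alpha<-\frac52$ and $\beta>\frac52$. Hence $u_s$ has the set $\{\langle s\rangle\}$ for $|s|\le3$. By (W1), only the inner rules are in force at $e_{j,0}$ and $e_{j,1}$. So the cell is on. ∎

The rules have two further properties.

*Shift invariance.* We have $\eta_{x,y+3}(\sigma v)=\eta_{x,y}(v)$. Adding 3 to $y$ and to $s$ preserves $D$, $d$, $i(\cdot)$ and $\Gamma$, and adds 3 to $\lambda$. The two resulting signs in $v_s$ cancel.

*Locality.* Put $M=(N+1)\ell$. The set at a vertex of position $s$ depends only on $x$ and the numbers $\mathrm{cl}(y_i;s-M,s+M)$. For the conditions involving $D$, $i(\cdot)$ and $\Gamma$ this is clear. For $\lambda(t)$ with $|t-s|\le10$, write
$$\mathrm{cl}(t-\xi_k;0,\ell)=\min_{j\le k}\ \mathrm{cl}\big(t-y_{(j)}+\ell/2-(k-j)\ell;\,0,\ell\big).$$
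Each term on the right is constant for $y_{(j)}\le s-M$ and for $y_{(j)}\ge s+M$. Finally, $\lambda$ on this window determines $\min(d(m),1)$, which is all that the rules use.

### 4.4 Proof of Proposition 3

Choose $L$ with $3L>M+10$, and a large finite set $R\subset(0,1)$. The vertices of $G_0$ are the pairs $(A,v)$, where $A\subseteq R$, $|A|=2L+1$ and $v\in J_0$.

For each subset $T=\{t_{-L-2}<\dots<t_{L+2}\}$ of $R$, define
$$\iota_T(\sigma^kv)=\big(\{t_{k-L},\dots,t_{k+L}\},v\big)\qquad(|k|\le2,\ v\in J_0).$$
The edges and frames of $G_0$ are the images of those of $J'$ under all the maps $\iota_T$.

An $n$-coloring of $G_0$ labels each $A$ by an element of $[n]^{J_0}$. If $R$ is large enough, Ramsey's theorem gives a set $T$ all of whose $(2L+1)$-subsets have the same label. The coloring pulls back under $\iota_T$ to a periodic coloring of $J'$. By §4.1, the collection of frames is complete.

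For $A=\{t_{-k}<\dots<t_k\}\subset(0,1)$, let $\varphi_A:[0,1]\to[-3k,3k]$ send $t_j$ to $3j$, be linear between consecutive $t_j$, and be constant on the two end intervals. Put $y^A_i(x)=\varphi_A(\theta_i(x))$. For $k\ge L$, the pair $(x,y^A(x))$ is a state. Define
$$\eta_x(A,v)=\eta_{x,y^A(x)}(v).$$
If $A=\{t_{k-L},\dots,t_{k+L}\}\subset T$, then $y_i^A=\mathrm{cl}(y_i^T-3k;-3L,3L)$. Locality and shift invariance give
$$\eta_x\circ\iota_T=\eta_{x,y^T(x)}.$$
By Lemma 4, the $\eta_x$ form a family of cells that are clean at every frame.

Each frame lies in one component of $G_0$. The frames in some component form a complete collection for that component. Otherwise we could combine colorings of the components into a coloring that is on at no frame. Replace $G_0$ by such a component. ∎

## 5. Proof of 2 ⇒ 1 in Theorem A

Take $G_0$ and $\eta_x$ from Proposition 3. Replace $X$ by a fine iterated barycentric subdivision. It is then a flag complex: pairwise adjacent vertices span a simplex. Distances below are measured in its 1-skeleton. By compactness, freeness and the Lebesgue number lemma, we may assume the following.

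- Distinct vertices in one orbit have distance at least 10.
- For each simplex $\tau$ there is a coloring $\psi_\tau$ of $G_0$ with $\psi_\tau\subseteq\eta_x$ for all vertices $x$ within distance 10 of $\tau$.

The action on simplices is free, so we can choose the $\psi_\tau$ equivariantly. For each vertex $x$ of $X$, put
$$C_x(v)=\{\psi_\tau(v):\tau\ni x\}.\tag{4}$$
Then $C_x$ is a face of $\eta_x$. The cells $C_x$ with $x\in\tau$ share the coloring $\psi_\tau$.

We now enlarge the graph so that $C_x$ and $C_{x'}$ are disjoint whenever $x\ne x'$ are nonadjacent. Fix an edge $pq$ of $G_0$. For each such pair $x,x'$, attach a path $q,p',p''$ with two new vertices. We extend the $\psi_\tau$ equivariantly to $p',p''$ and keep the definition (4).

By default, put $\psi_\tau(p')=\psi_\tau(p)$ and $\psi_\tau(p'')=\psi_\tau(q)$. Let $N_r(x)$ be the set of simplices having a vertex within distance $r$ of $x$. A *patch of radius $r\le3$ at $x$* changes the default as follows. With $a=\psi_{\{x\}}(p)$, give $p'$ the color $a$ on $N_{r+1}(x)$, and give $p''$ any colors other than $a$ on $N_r(x)$. Make the corresponding changes on all translates.

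After a patch, (4) still defines a cell at every vertex $w$ of $X$. Indeed, $C_w(p')\subseteq\eta_w(p)$, while the colors of $q$ and the default colors of $p''$ lie in $\eta_w(q)$. If a simplex of $N_r(x)$ contains $w$, then $C_w(p')=\{a\}$.

There are three cases.

1. If $x'$ has distance at least 4 from the orbit of $x$, use patches of radius 0 at $x$ and at $x'$, with two different colors for $p''$. The patches do not overlap.
2. If $x'$ has distance at most 3 from $gx$ with $g\ne1$, use a patch of radius 3 at $x$. Give $p''$ a constant color $b\ne a$ with $gb\ne b$. This is possible because $g$ moves at least two colors.
3. If $x'$ has distance 2 or 3 from $x$, use a patch of radius 3 at $x$. Give $p''$ one color on the simplices containing $x$, and another color on the rest of $N_3(x)$.

In each case $C_x(p'')\cap C_{x'}(p'')=\emptyset$.

Let $G_1$ be the resulting connected graph, and let $Y\subseteq\mathrm{Hom}(G_1,K_n)$ be the union of the closed cells $C_x$. Since $X$ is flag, a set of these cells has a common face exactly when its indices span a simplex.

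Thus $\eta\mapsto\{x:\eta\subseteq C_x\}$ is an equivariant order-reversing map from the face poset of $Y$ to that of $X$. The preimage of the set of simplices containing $\tau$ has a largest element, namely $\bigcap_{x\in\tau}C_x$. By Quillen's fiber lemma [Qu], the map is a homotopy equivalence.

The frames remain complete in $G_1$, and all cells of $Y$ are clean. Proposition 1 gives a graph $G\supseteq G_1$ and equivariant maps $\mathrm{Hom}(G,K_n)\to Y\to X$ that are homotopy equivalences. The graph $G$ is $n$-colorable because $X\ne\emptyset$. Completeness then gives $\chi(G)=n$. All three actions are free, so the maps are equivariant homotopy equivalences. ∎

## 6. Proof of Theorem B

Let $E$ be a contractible free $S_n$-CW complex, with skeleta $E^k$. A free complex of dimension $k+1$ maps equivariantly to every $k$-connected $S_n$-space. The join of $k+2$ copies of $S_n$ is finite, free, $k$-connected and of dimension $k+1$. So Theorem A gives
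$$\kappa(n)\ge k\iff\text{there is an equivariant map }E^{k+1}\to\Lambda.\tag{5}$$

### 6.1 Upper bounds

Let $X$ be a finite free $k$-connected complex satisfying condition 2. For a subgroup $V\le S_n$, the map $H^i(V;\mathbb F_p)\to H^i(X/V;\mathbb F_p)$ is injective for $i\le k+1$. We use the same letter for a representation of $V$ and its associated bundle over $X/V$.

**The case $n=2^a+2^b$.** Let $V=(\mathbb Z/2)^a\times(\mathbb Z/2)^b$, with the two factors acting regularly on complementary sets of colors. Then $W$ is the sum of a trivial line and $n-2$ nontrivial characters, with classes $x_i\in H^1(V;\mathbb F_2)$.

The homotopy $f\simeq-f$ gives a nowhere zero section of $W\otimes\mu$ over $X/V\times S^1$, where $\mu$ is the Möbius bundle. Put $t=w_1(\mu)$, so that $t^2=0$. The top Stiefel–Whitney class vanishes, which gives
$$0=t\prod_i(x_i+t)=t\prod_ix_i.$$
Thus $\prod x_i$ vanishes on $X/V$. It is nonzero in the polynomial ring $H^*(V;\mathbb F_2)$. Hence $n-2\ge k+2$, that is, $k\le n-4$.

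**The case $n=p^a$.** Let $V=(\mathbb Z/p)^a$ act regularly. Then $W$ is a sum of nontrivial complex characters. Its Euler class in $H^{n-1}(V;\mathbb F_p)$ is a product of nonzero elements of a polynomial subring, so it is nonzero. The section $f$ forces it to vanish on $X/V$. Hence $k\le n-3$. This is the classical argument of [Öz].

**The case $n=p^a+p^b$.** Take $V=(\mathbb Z/p)^a\times(\mathbb Z/p)^b$. Then $W=\mathbb R\oplus U$, where $U$ is a sum of nontrivial complex characters and has real rank $m=n-2$. As above, $e(U)^2\neq0$ in $H^{2m}(V;\mathbb F_p)$.

The orthogonal complement $f^\perp$ is an oriented bundle over $X/V$. Replacing $f$ by $-f$ reverses its orientation. So $f\simeq-f$ gives $2e(f^\perp)=0$. By stability of Pontryagin classes,
$$e(U)^2=p_{m/2}(W)=e(f^\perp)^2=0\quad\text{in }H^{2m}(X/V;\mathbb F_p).$$
Hence $2m\ge k+2$, that is, $k\le2n-6$.

### 6.2 Reduction to one prime at a time

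Since $\Lambda$ is $(n-4)$-connected, (5) gives $\kappa(n)\ge n-4$. This settles the case $n=2^a+2^b$. Assume from now on that $n$ is not of this form. Then $n\ge7$, and $\Lambda$ is simply connected.

For a subring $R\subseteq\mathbb Q$, let $Y_R$ be the Bousfield–Kan localization [BoK] of a space $Y$, and put $Y_{(p)}=Y_{\mathbb Z_{(p)}}$. It is functorial in $Y$ and $R$, and it preserves inclusions. For a connected simple space, it is again simple and has homotopy groups $\pi_i(Y)\otimes R$.

Equivariant maps from free CW complexes lift, up to equivariant homotopy, through equivariant maps that are weak equivalences. We use this without further comment. For equivariant obstruction theory see [tD, II.3].

**Lemma 5.** *Let $Y$ be a simply connected $S_n$-space and let $k\ge3$. If $E^k$ maps equivariantly to $Y_{(p)}$ for every prime $p$, then it maps equivariantly to $Y$.*

**Proof.** There is a map to $Y_R$ for $R=\mathbb Z[1/n!]$, because the cohomology of $S_n$ with coefficients in an $R$-module vanishes in positive degrees. We remove the inverted primes one at a time.

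Suppose that $E^k$ maps to $Y_R$, and that $p$ is invertible in $R$. Put $R'=R\cap\mathbb Z_{(p)}$. The sequence
$$0\to R'\to R\oplus\mathbb Z_{(p)}\to\mathbb Q\to0$$
remains exact after tensoring with any abelian group. So $Y_{R'}$ is the homotopy pullback of $Y_R\to Y_{\mathbb Q}\leftarrow Y_{(p)}$.

The two resulting maps $E^k\to Y_{\mathbb Q}$ are equivariantly homotopic on $E^{k-1}$, since the obstructions lie in $H^i(S_n;\pi_iY\otimes\mathbb Q)=0$ for $2\le i\le k-1$. We obtain an equivariant map $E^{k-1}\to Y_{R'}$. The obstruction to extending it over a $k$-cell lies in $\pi_{k-1}Y\otimes R'$. It vanishes over both $R$ and $\mathbb Z_{(p)}$, so it is zero. ∎

Let $V_2(W)$ be the space of orthonormal pairs in $W$. Great circles give an equivariant map $V_2(W)\to\Lambda$. At odd primes there is a second source of maps to $\Lambda$.

**Lemma 6.** *If $n$ and $p$ are odd, every free $S_n$-CW complex that maps equivariantly to $\mathbb S_{(p)}$ also maps equivariantly to $\Lambda_{(p)}$.*

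**Proof.** The antipodal group $C_2$ acts on $T=\mathbb S_{(p)}$ and commutes with $S_n$. Since $\mathbb S$ has odd dimension, $C_2$ acts trivially on the groups $\pi_iT$, which are $\mathbb Z[1/2]$-modules. Therefore $H^*(\mathbb{RP}^\infty,\mathrm{pt};\pi_iT)=0$, and the evaluation map $\mathrm{Map}_{C_2}(S^\infty,T)\to T$ is a weak equivalence.

Lift the given map through it, and restrict from $S^\infty$ to $S^1$. This gives an equivariant map to $\mathrm{Map}_{C_2}(S^1,T)$. Comparing the evaluation fibrations shows that this space is the $p$-localization of $\mathrm{Map}_{C_2}(S^1,\mathbb S)=\Lambda$. ∎

### 6.3 Primes with digit sum at least three

Let $\alpha_p(n)$ be the sum of the base-$p$ digits of $n$. For odd $p$ it has the same parity as $n$.

**Lemma 7.** *If $\alpha=\alpha_p(n)\ge3$, there is an equivariant map $E\to\Lambda_{(p)}$.*

**Proof.** If $p$ is odd and $\alpha=3$, put $Y=\mathbb S$; in this case $n$ is odd. Otherwise put $Y=V_2(W)$. By Lemma 6 and the map $V_2(W)\to\Lambda$, it suffices to map $E$ equivariantly to $Y_{(p)}$.

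Let $\mathcal P$ be the poset of partitions of $[n]$ whose block sizes are powers of $p$, with coarser partitions larger. Let $\pi\in\mathcal P$ have $r$ blocks. Write $S_\pi$ for the subgroup preserving each block. Its normalizer modulo $S_\pi$ is the group $N_\pi$ of size-preserving permutations of the blocks. We have $r\ge\alpha$. Equality holds exactly when each size occurs fewer than $p$ times, that is, when $p\nmid|N_\pi|$.

The fixed space $Y^{S_\pi}$ is $S^{r-2}$ or $V_2(\mathbb R^{r-1})$. Let $Y_\pi\subseteq Y_{(p)}$ be its localization. This space is nonempty and $(r-4)$-connected. It is connected and simple, except when $Y=V_2(W)$ and $r=3$. (For $r=4$, recall that $V_2(\mathbb R^3)=SO(3)$.) In the exceptional case, $p=2$, $r=\alpha$ and $N_\pi$ is trivial.

We construct an $S_n$-CW complex $Z$ with isotropy groups $S_\pi$, $\pi\in\mathcal P$, together with an equivariant map $Z\to Y_{(p)}$. We require each $Z^{S_\pi}$ to be contractible and to map into $Y_\pi$. The partition into singletons then shows that $Z$ is contractible. So $E$ maps equivariantly to $Z$, which proves the lemma.

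Proceed by increasing $r$, one orbit of partitions at a time. Let $\Pi=\{\pi'\in\mathcal P:\pi'>\pi\}$. The $S_\pi$-fixed set of the part already built is
$$A=\bigcup_{\pi'\in\Pi}Z^{S_{\pi'}},$$
and it maps $N_\pi$-equivariantly to $Y_\pi$. Attach free $N_\pi$-cells to $A$ to obtain a contractible complex $\hat A$. It suffices to extend the map equivariantly over $\hat A$. We can then attach the corresponding cells of type $S_n/S_\pi$ to $Z$, which leaves the earlier fixed sets unchanged.

In the exceptional case $A$ is empty, and we take $\hat A$ to be a point. In all other cases the obstructions lie in
$$H^{i+1}_{N_\pi}(\hat A,A;M_i),\qquad M_i=\pi_i(Y_\pi),\quad i\ge1.\tag{6}$$
The action is free outside $A$, so we may compute these groups as Borel cohomology. The coefficients are $\mathbb Z_{(p)}$-modules, so by transfer the groups inject into the corresponding groups for a Sylow $p$-subgroup $P\le N_\pi$. If $r=\alpha$, then $A=\emptyset$ and $P=1$, and they vanish. Suppose that $r>\alpha$, so that $P\ne1$.

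First, we may replace $A$ by the order complex $|\Pi|$. The union of the spaces $|\tau|\times Z^{S_{\max\tau}}$, over the chains $\tau$ of $\Pi$, projects equivariantly to both $|\Pi|$ and $A$. Over each open cell, each projection has a constant contractible fiber: a space $Z^{S_{\pi'}}$ in the first case, and a cone in the second. So both projections are homotopy equivalences.

Next, let $1\ne Q\le P$. Merging the blocks of $\pi$ along $Q$-orbits gives a partition $\pi_Q\in\Pi^Q$. For $\pi'\in\Pi^Q$, the join $\pi'\vee\pi_Q$ is obtained by merging the blocks of $\pi'$ along $Q$-orbits, so it also lies in $\Pi^Q$. The inequalities $\pi'\le\pi'\vee\pi_Q\ge\pi_Q$ show that $|\Pi^Q|$ is contractible.

These subcomplexes are closed under intersection. By the nerve theorem, their union $\Pi_s$ is contractible. The group $P$ acts freely outside $\Pi_s$. The exact sequence of the triple $(\mathrm{cone}|\Pi|,|\Pi|,\Pi_s)$ now gives
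$$H_P^{i+1}(\hat A,A;M_i)\cong H_P^{i+1}(\mathrm{cone}|\Pi|,|\Pi|;M_i)\cong H_P^i(|\Pi|,\Pi_s;M_i).$$
The last group vanishes for $i>\dim|\Pi|$.

Partitions in $\Pi$ have between $\alpha$ and $r-1$ blocks, so $\dim|\Pi|\le r-\alpha-1\le r-4$. For $i\le r-4$ we have $M_i=0$. Thus all the groups (6) vanish. ∎

### 6.4 Conclusion

By our assumption on $n$, we have $\alpha_2(n)\ge3$. So Lemma 7 covers every prime except odd primes $p$ of the following two kinds.

- **$n=p^a$.** Then $n$ is odd. The sphere $\mathbb S$ is $(n-3)$-connected, so $E^{n-2}$ maps equivariantly to it. By Lemma 6, $E^{n-2}$ maps equivariantly to $\Lambda_{(p)}$.
- **$n=p^a+p^b$.** Then $n$ is even, and $V_2(W)$ is the unit tangent bundle of the even-dimensional sphere $\mathbb S$. It is simply connected, and its reduced homology consists of $\mathbb Z/2$ in degree $n-3$ and $\mathbb Z$ in degree $2n-5$. So $V_2(W)_{(p)}$ is $(2n-6)$-connected, and $E^{2n-5}$ maps equivariantly to $\Lambda_{(p)}$.

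By parity, the two kinds cannot both occur for the same $n$. Lemma 5 and (5) give $\kappa(n)\ge n-3$ in the first case and $\kappa(n)\ge2n-6$ in the second. If neither occurs, they give $\kappa(n)\ge k$ for every $k$. Together with §6.1, this proves Theorem B. ∎

## References

- [AK] S. Avvakumov, S. Kudrya, *Vanishing of all equivariant obstructions and the mapping degree*, arXiv:1910.12628.
- [BC] P. Bonsma, L. Cereceda, *Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances*, Theoret. Comput. Sci. 410 (2009).
- [BK] E. Babson, D. N. Kozlov, *Complexes of graph homomorphisms*, Israel J. Math. 152 (2006), 285–312.
- [BoK] A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- [CHJ] L. Cereceda, J. van den Heuvel, M. Johnson, *Connectedness of the graph of vertex-colourings*, Discrete Math. 308 (2008), 913–919.
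- [ČK] S. Lj. Čukić, D. N. Kozlov, *Higher connectivity of graph coloring complexes*, arXiv:math/0410335.
- [Do] A. Dochtermann, *The universality of Hom complexes of graphs*, Combinatorica 29 (2009).
- [EH] P. Erdős, A. Hajnal, *On chromatic number of infinite graphs*, in Theory of Graphs (Tihany, 1966), Academic Press, 1968.
- [En] A. Engström, *A short proof of a conjecture on the higher connectivity of graph coloring complexes*, arXiv:math/0505460.
- [HL] S. Hoory, N. Linial, *A counterexample to a conjecture of Björner and Lovász on the χ-coloring complex*, J. Combin. Theory Ser. B 95 (2005), 346–349.
- [Me] S. Meyer, *A dichotomy for finite abstract simplicial complexes*, arXiv:2408.08199.
- [Ol] R. Oliver, *Fixed-point sets of group actions on finite acyclic complexes*, Comment. Math. Helv. 50 (1975).
- [Öz] M. Özaydin, *Equivariant maps for the symmetric group*, preprint, 1987.
- [Qu] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).
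- [Sc] C. Schultz, *Graph colorings, spaces of edges and spaces of circuits*, Adv. Math. 221 (2009).
- [Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957).
- [SW] P. Schnider, S. Weber, *A topological version of Schaefer's dichotomy theorem*, arXiv:2307.03446.
- [tD] T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.
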